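\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\lev}{\mathop{\rm lev}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\ba}[1]{\overline{#1}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

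\title{\Large\bf Connected components of the crystal of all integral\\
Littelmann paths for an affine Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Fg$ be an affine Lie algebra, twisted or not, and let $\BP$ be the
crystal of all integral Littelmann paths. Littelmann's isomorphism theorem
identifies the connected components of $\BP$ that contain a dominant path;
we classify all connected components. We begin with level zero, where the
endpoint $\lambda$ of an extremal path is known not to determine its crystal.
We show that the only missing invariant is a linear subspace $L$, which can
be read off the path; the resulting crystal is denoted by $C(\lambda,L)$.
We then prove that an arbitrary component is, up to a shift of weights, a
tensor product $\CB(-\Lambda)\otimes C(\lambda,L)\otimes\CB(\Lambda')$ for a
unique quadruple $(\Lambda,\lambda,L,\Lambda')$, and we determine which
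quadruples occur. In particular, every component of $\BP$ is a component of
the crystal base of an integrable $U_q(\Fg)$-module.
\end{abstract}

\section{Introduction.}

In \cite{L1}, \cite{L2}, Littelmann defined root operators on the piecewise
linear paths in the weight space of a symmetrizable Kac--Moody algebra $\Fg$.
His isomorphism theorem says that the crystal generated by a path inside the
dominant chamber depends only on its endpoint $\Lambda$. By Kashiwara
\cite{K2} and Joseph \cite{J}, this crystal is the crystal base
$\CB(\Lambda)$ of the integrable highest weight module. Let $\BP$ be the set
of integral paths, that is, the paths on which the root operators define a
crystal with the usual string lengths (see Section~\ref{ss:paths}). For $\Fg$
of finite type, every connected component of $\BP$ contains a dominant path,
so the theorem describes $\BP$ completely. For $\Fg$ of affine type this is
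far from true. Our aim is to find the isomorphism theorem that holds for
\emph{all} components in the affine case.

To be more specific, let $\Fg$ be affine, with null root $\delta$ and
level-zero fundamental weights $\vpi_i$, $i\in I_0$. For
$\lambda=\sum_i m_i\vpi_i$ with $m_i\in\BZ_{\ge0}$, let $\Fa_\lambda$ be the
$\BQ$-span of the $\vpi_i$ with $m_i>0$. We write $C(\pi)$ for the component
containing a path $\pi$, and we compare crystals up to a shift of all weights
by a multiple of $\delta$.

Earlier work at level zero concerns particular paths. Naito and Sagaki
\cite{NS1}, \cite{NS2} showed that the Lakshmibai--Seshadri (LS) paths of
shape $m\vpi_i$ realize the crystal base of an extremal weight module, and
Greenstein and Lamprou \cite{GL} gave a path model for quantum loop modules of
fundamental type. The crystal of LS paths of an arbitrary level-zero shape
$\lambda$ was determined modulo $\delta$ in \cite{NS3}, and completely in
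\cite{NS4}. Combined with results of Beck and Nakajima \cite{BN}, the Appendix
of \cite{NS4} shows that the straight line to $\lambda$ and the concatenation
of the straight lines to the $m_i\vpi_i$ generate nonisomorphic crystals as
soon as $\dim\Fa_\lambda\ge2$. Thus Littelmann's statement fails at level
zero. The semi-infinite LS paths of Ishii, Naito and Sagaki \cite{INS}, and
their recent twisted version due to Adachi and Koike \cite{AdK}, model
extremal weight modules by adding data to an LS path. As far as we know, no
replacement for the isomorphism theorem has been given, even for paths
contained in the level-zero hyperplane.

Our first result (Theorem~\ref{thm:zero}) is such a replacement. Consider
extremal paths that end at $\lambda$ and never pass to negative level. To each
of them we attach a subspace $L(\pi)$ with
$\lambda\in L(\pi)\subset\Fa_\lambda$. If $\pi$ stays at level zero, then
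$L(\pi)$ is just the linear span of $\pi$ modulo $\delta$. We prove that
\[
C(\pi)\simeq C(\pi')\quad\Longleftrightarrow\quad L(\pi)=L(\pi'),
\]
and that every subspace $L$ between $\BQ\lambda$ and $\Fa_\lambda$ occurs. The
two crystals mentioned above are the extreme cases $L=\BQ\lambda$ and
$L=\Fa_\lambda$; when $\dim\Fa_\lambda\ge3$, infinitely many others lie
between them. The main point is Proposition~\ref{prop:loop}: a product of root
operators that preserves the weight modulo $\delta$ displaces all these paths,
and all their pieces, according to one and the same translation in the Weyl
group.

Our second result (Theorem~\ref{thm:all}) treats arbitrary integral paths.
Write $C(\lambda,L)$ for the crystal just described. Then the components of
$\BP$ are exactly the crystals
\[
\CB(-\Lambda)\otimes C(\lambda,L)\otimes\CB(\Lambda'),
\]
where $\Lambda$ and $\Lambda'$ are dominant integral weights, and different
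quadruples give nonisomorphic crystals. Littelmann's theorem is the case
$\Lambda=\lambda=0$. We make no claim about nonintegral paths or about
algebras of indefinite type.

Here is the plan of the paper. Section~\ref{sec:pre} sets up root operators
with rational exponents and states the known theorems on which the proofs
rest. Section~\ref{sec:zero} contains the isomorphism theorem at level zero,
and Section~\ref{sec:all} the classification of all components. In the
Appendix we compare the components with crystal bases of modules and decompose
the tensor product of two crystals $C(\lambda,L)$.

\section{Preliminaries.}\label{sec:pre}

\subsection{Affine Lie algebras.}

Let $\Fg$ be an affine Lie algebra over $\BQ$, with index set $I$ numbered as
in \cite{Kac}, and put $I_0=I\setminus\{0\}$. We use the usual notation
$\alpha_j$, $h_j$, $\Lambda_j$, $r_j$, $W$, $\delta$,
$c=\sum_j a_j^\vee h_j$ and $(\cdot\,,\cdot)$. The \emph{level} of
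$\nu\in\Fh^*$ is $\lev\nu=\nu(c)$. Let $\cl:\Fh^*\to\Fh^*/\BQ\delta$ be the
projection; we call $\cl\nu$ a \emph{classical weight}. Put
$\vpi_i=\Lambda_i-a_i^\vee\Lambda_0$ for $i\in I_0$, and
\[
P_+=\sum_{j\in I}\BZ_{\ge0}\Lambda_j,\quad
P^0_+=\sum_{i\in I_0}\BZ_{\ge0}\vpi_i,\quad
\Fa_+=\sum_{i\in I_0}\BQ_{\ge0}\vpi_i,\quad
\Fa=\bigoplus_{i\in I_0}\BQ\vpi_i .
\]
The form is positive definite on $\Fa$. If $\lev\nu=0$, then $\ba\nu$ denotes
the element of $\Fa$ with $\nu\in\ba\nu+\BQ\delta$; note that
$(\nu,\nu)=(\ba\nu,\ba\nu)$. For $\mu\in\Fa$, let $\Fa_\mu$ be the span of the
$\vpi_i$ with $\mu(h_i)\ne0$.

The translations in $W$ are the $t_\beta$, with $\beta$ in a lattice
$\Gamma\subset\Fa$, and $t_\beta\nu=\nu-(\nu,\beta)\delta$ whenever
$\lev\nu=0$. There are positive integers $d_i$ and a basis
$\{\gamma_i\}_{i\in I_0}$ of $\Gamma$ such that
$(\vpi_i,\gamma_j)=\delta_{ij}d_i$ (see \cite[\S6.5]{Kac} and
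\cite[\S2.3]{NS4}). Hence
\begin{equation}\label{eq:di}
W\vpi_i\cap(\vpi_i+\BQ\delta)=\vpi_i+\BZ d_i\delta .
\end{equation}
For a $\BQ$-subspace $L\subset\Fa$ we put $\Gamma_L=\Gamma\cap L^\perp$. This
lattice spans the orthogonal complement of $L$ in $\Fa$, so it determines $L$.

\subsection{Paths and root operators.}\label{ss:paths}

A \emph{path} is a piecewise linear map $\pi:[0,1]\cap\BQ\to\Fh^*$ with
$\pi(0)=0$, considered up to reparametrization as in \cite{L2}. Unless $\pi$
is the trivial path $0$, we parametrize it so that it is constant on no
interval. Its \emph{weight} is $\pi(1)$. We write $\pi_\nu(t)=t\nu$ for a
straight line and $\pi*\pi'$ for concatenation.

For $j\in I$ put $H(t)=\pi(t)(h_j)$, $\ve_j(\pi)=-\min H$ and
$\vp_j(\pi)=H(1)+\ve_j(\pi)$. For rational $r\ge0$ define
\begin{align*}
(e_j^r\pi)(t)&=\pi(t)+\max\Bigl\{0,\ r-\ve_j(\pi)-\min_{s\le t}H(s)\Bigr\}\alpha_j
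 &&\text{if } r\le\ve_j(\pi),\\
(f_j^r\pi)(t)&=\pi(t)-\min\Bigl\{r,\ \ve_j(\pi)+\min_{s\ge t}H(s)\Bigr\}\alpha_j
 &&\text{if } r\le\vp_j(\pi).
\end{align*}
The two operators are inverse to each other, and they are undefined for larger
$r$. For integral $r$ they are the powers of Littelmann's operators $e_j$,
$f_j$; nonintegral exponents are used as in \cite{BBO}. A \emph{word} is a
finite product of these operators. It is \emph{integral} if all its exponents
are integers.

The following properties are standard and follow directly from the formulas
(cf.\ \cite[\S2]{L2}; for (4), see \cite[\S2.7]{NS4}). We write
$x_+=\max\{x,0\}$.

\begin{lem}\label{lem:basic}
{\rm(1)} Each of $e_j^r$, $f_j^r$ replaces the velocity at a given time either
by itself or by its image under $r_j$. In particular, words do not change the
function $t\mapsto\lev\pi(t)$.

{\rm(2)} Put $x=\vp_j(\pi)$ and $y=\ve_j(\pi')$. Then
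\begin{gather*}
\ve_j(\pi*\pi')=\ve_j(\pi)+(y-x)_+,\qquad
\vp_j(\pi*\pi')=\vp_j(\pi')+(x-y)_+,\\
e_j^r(\pi*\pi')=e_j^{r-a}\pi*e_j^a\pi',\qquad
f_j^r(\pi*\pi')=f_j^b\pi*f_j^{r-b}\pi',
\end{gather*}
where $a=\min\{r,(y-x)_+\}$ and $b=\min\{r,(x-y)_+\}$.

{\rm(3)} For $N>0$ we have $e_j^{Nr}(N\pi)=Ne_j^r\pi$ and
$f_j^{Nr}(N\pi)=Nf_j^r\pi$.

{\rm(4)} If $F$ is a piecewise linear function with $F(0)=0$, then
$M(\pi+F\delta)=M\pi+F\delta$ for every word $M$.

{\rm(5)} The duality $\pi^\vee(t)=\pi(1-t)-\pi(1)$ exchanges $e_j^r$ with
$f_j^r$ and reverses concatenations.
\end{lem}

We refer to a use of (3) as \emph{dilating}. Let $C(\pi)$ be the set of paths
obtained from $\pi$ by integral words. The path $\pi$ is \emph{integral} if
all $\ve_j$ and $\vp_j$ take integer values on $C(\pi)$; then $C(\pi)$ is a
connected crystal. Let $\BP$ be the set of all integral paths. It contains
$\pi_\nu$ whenever all $\nu(h_j)$ are integers \cite[\S4]{L2}. By (2), it is
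closed under concatenation, and concatenation obeys Kashiwara's tensor product
rule.

For connected crystals, $B\simeq B'$ means that they become isomorphic after a
shift of weights by a multiple of $\delta$. Equivalently, their $I$-colored
graphs are isomorphic. A \emph{strict morphism} is a map that commutes with
all $e_j$, $f_j$ and preserves all $\ve_j$, $\vp_j$.

Put $e_j^{\max}\pi=e_j^{\ve_j(\pi)}\pi$. If $\nu$ and $\nu'$ are the weights
of $\pi$ and $e_j^{\max}\pi$, then
\begin{equation}\label{eq:norm}
(\nu',\nu')-(\nu,\nu)=(\alpha_j,\alpha_j)\,\ve_j(\pi)\,\vp_j(\pi).
\end{equation}
We use this identity in the manner of Akasaka and Kashiwara \cite{AK}. With
$n=\pi(1)(h_j)$, let $S_j\pi$ be $f_j^n\pi$ if $n\ge0$ and $e_j^{-n}\pi$ if
$n\le0$. Then $S_j\pi_\nu=\pi_{r_j\nu}$. The path $\pi$ is \emph{extremal} if
$\ve_j\vp_j=0$, for all $j$, on every path obtained from $\pi$ by a product of
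operators $S_i$. It is \emph{dominant} if $\ve_j(\pi)=0$ for all $j$.

\begin{rem}\label{rem:finite}
Let $J\subsetneq I$. An integral path admits no infinite sequence of operators
$e_j$ with $j\in J$. Indeed, the $r_j$, $j\in J$, generate a finite group, so
the weights in such a sequence would be bounded by Lemma~\ref{lem:basic}\,(1).
\end{rem}

\subsection{Known results.}

For $\Lambda\in P_+$, let $\CB(\Lambda)$ and $\CB(-\Lambda)$ be the crystal
bases of the integrable highest and lowest weight modules, with generators
$u_{\pm\Lambda}$. For $\lambda\in P^0_+$, let $\CB_0(\lambda)$ be the
component of the generator $u_\lambda$ in the crystal base of the extremal
weight module $V(\lambda)$ of \cite{K1}. Put
$\BB(\lambda)_{\cl}=\{\cl p\mid p\in C(\pi_\lambda)\}$.

\begin{thm}[{\cite[\S7]{L2}, \cite{K2}, \cite{J}}]\label{thm:L}
A dominant path $\pi$ with weight in $\Lambda+\BQ\delta$, where
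$\Lambda\in P_+$, is integral, and $C(\pi)\simeq\CB(\Lambda)$.
\end{thm}

\begin{thm}[{\cite[\S3]{NS3}}]\label{thm:cl}
Let $\lambda\in P^0_+$.

{\rm(1)} The crystal $\BB(\lambda)_{\cl}$ is finite. Its extremal elements
form the $W$-orbit of $\cl\pi_\lambda$, and $\cl\pi_\lambda$ is its only
element of weight $\cl\lambda$.

{\rm(2)} If $\lambda=\mu_1+\dots+\mu_n$ with $\mu_k\in P^0_+$, then there is
an isomorphism $\bigotimes_k\BB(\mu_k)_{\cl}\to\BB(\lambda)_{\cl}$ sending
$\bigotimes_k\cl\pi_{\mu_k}$ to $\cl\pi_\lambda$.
\end{thm}

\begin{thm}[{\cite[Lemma 4.2.3]{NS4}}]\label{thm:fiber}
Let $\lambda\in P^0_+$. If $p\in C(\pi_\lambda)$ and $\cl p=\cl\pi_\lambda$,
then $p=\pi_\nu$ for some $\nu\in W\lambda\cap(\lambda+\BQ\delta)$.
\end{thm}

\begin{thm}\label{thm:KBN}
{\rm(1)} Let $\lambda=\sum_i m_i\vpi_i\in P^0_+$. Then $\CB_0(\lambda)$ is
isomorphic to the component of $\zeta_\lambda=\bigotimes_i\pi_{m_i\vpi_i}$ in
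$\bigotimes_i C(\pi_{m_i\vpi_i})$, with $u_\lambda\mapsto\zeta_\lambda$.

{\rm(2)} Let $\Lambda,\Lambda'\in P_+$, and let $B$ be a component of
$\CB(\Lambda)\otimes\CB(-\Lambda')$. If $\lev\Lambda>\lev\Lambda'$, then
$B\simeq\CB(\Lambda'')$ for some $\Lambda''\in P_+$. If
$\lev\Lambda=\lev\Lambda'$, then $B\simeq\CB_0(\mu)$ for some $\mu\in P^0_+$.

{\rm(3)} If $\Lambda-\Lambda'=\lambda\in P^0_+$, then the component of
$u_\Lambda\otimes u_{-\Lambda'}$ is isomorphic to $\CB_0(\lambda)$, with
$u_\Lambda\otimes u_{-\Lambda'}\mapsto u_\lambda$.
\end{thm}

Part (1) combines \cite[Remark 4.17]{BN} with \cite[Corollary 3.8.1]{NS2}.
Parts (2) and (3) come from \cite[\S\S2, 8, 9.3]{K1}, where
$\CB(\Lambda)\otimes\CB(-\Lambda')$ is embedded in the crystal of the modified
algebra and each component of the latter is embedded in an extremal weight
crystal. At level zero one also uses \cite[Theorem 4.15]{BN}, which says that
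all components of such a crystal are isomorphic up to a shift of weights. By
(1) and Theorem~\ref{thm:cl}\,(2), there is a strict morphism
\begin{equation}\label{eq:proj}
\CB_0(\lambda)\longrightarrow\BB(\lambda)_{\cl},\qquad
u_\lambda\longmapsto\cl\pi_\lambda .
\end{equation}

\subsection{The type of a path.}

\begin{dfn}
Two paths have the same \emph{type}, written $\pi\approx\pi'$, if exactly the
same words are defined on them.
\end{dfn}

If $\pi\approx\pi'$, then $M\pi\approx M\pi'$ for each word $M$, and the two
paths have the same $\ve_j$, the same $\vp_j$ and the same classical weight.
Integrality and extremality depend only on the type. To prove
$\pi\approx\pi'$, it is enough to show that $N\pi$ and $N\pi'$ admit the same
integral words for all sufficiently divisible $N$.

\begin{lem}\label{lem:type}
{\rm(1)} A word $M$ acts on a concatenation by
$M(z_1*\dots*z_n)=M_1z_1*\dots*M_nz_n$, where the words $M_k$ depend only on
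$M$ and the types of $z_1,\dots,z_n$. They are integral if $M$ and all $z_k$
are integral. The type of the concatenation depends only on the types of the
$z_k$.

{\rm(2)} If $\mu_1,\dots,\mu_n\in\Fa_+$, then
$\pi_{\mu_1}*\dots*\pi_{\mu_n}\approx\pi_{\mu_1+\dots+\mu_n}$.
\end{lem}

\begin{proof}
Part (1) follows by iterating Lemma~\ref{lem:basic}\,(2). For (2), apply
Theorem~\ref{thm:cl}\,(2) to $N\mu_1,\dots,N\mu_n$ for all sufficiently
divisible $N$.
\end{proof}

\subsection{Cutting a path according to its level.}\label{ss:cut}

A path $\pi$ is \emph{rising} if $\lev\pi(t)>0$ for all $t>0$, and
\emph{falling} if $\pi^\vee$ is rising. It is \emph{balanced} if
$\lev\pi(t)\ge0$ for all $t$ and $\lev\pi(1)=0$. A balanced path is
\emph{flat} if its level is identically zero, and it is an \emph{arch} if its
level is positive for $0<t<1$.

Cut an arbitrary path at the first and the last time at which its level is
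minimal. This gives its \emph{canonical decomposition}
\begin{equation}\label{eq:can}
\pi=x*b*y,
\end{equation}
where $x$ is falling or trivial, $b$ is balanced, and $y$ is rising or
trivial. A balanced path is in turn a concatenation, in a unique way, of
arches and maximal flat pieces. All pieces are translated so as to start at
$0$. By Lemma~\ref{lem:basic}\,(1), words respect both decompositions.

\section{The isomorphism theorem at level zero.}\label{sec:zero}

\subsection{Statement of the theorem.}

\begin{dfn}
A path $\pi$ is \emph{level-zero dominant of shape $\lambda$} if it is
balanced and extremal and $\lambda=\ba{\pi(1)}$ lies in $\Fa_+$. Its
\emph{span} $L(\pi)\subset\Fa$ is the subspace spanned by the points
$\ba{v(t)}$ of its flat pieces $v$, together with the spaces
$\Fa_{\ba{z(1)}}$ for its arches $z$.
\end{dfn}

For example, by Lemma~\ref{lem:type}\,(2), any concatenation of straight lines
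$\pi_\mu$ with $\mu\in\Fa_+$ is level-zero dominant, and its span is the span
of the $\mu$'s.

\begin{thm}\label{thm:zero}
{\rm(1)} A level-zero dominant path $\pi$ of shape $\lambda\in P^0_+$ is
integral, and $\lambda\in L(\pi)\subset\Fa_\lambda$. Every subspace $L$ with
$\lambda\in L\subset\Fa_\lambda$ is the span of such a path, which may be
taken flat.

{\rm(2)} Let $\pi,\pi'$ be level-zero dominant of shape $\lambda\in P^0_+$.
There is a strict morphism $C(\pi)\to C(\pi')$ with $\pi\mapsto\pi'$ if and
only if $L(\pi')\subset L(\pi)$.

{\rm(3)} Let $\pi,\pi'$ be level-zero dominant of shapes
$\lambda,\lambda'\in P^0_+$. Then $C(\pi)\simeq C(\pi')$ if and only if
$\lambda=\lambda'$ and $L(\pi)=L(\pi')$.

{\rm(4)} The component of any integral balanced path contains a level-zero
dominant path whose shape lies in $P^0_+$.
\end{thm}

We may therefore write $C(\lambda,L)$ for the crystal generated by any
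level-zero dominant path of shape $\lambda$ and span $L$.

\begin{eg}
Let $\Fg$ be of type $A_3^{(1)}$ and $\lambda=\vpi_1+\vpi_2+\vpi_3$. For
$\mu=\sum_i x_i\vpi_i$ with rational $0\le x_i\le1$, the path
$\pi_\mu*\pi_{\lambda-\mu}$ has span $\BQ\lambda+\BQ\mu$. If the $x_i$ are not
all equal, its crystal determines, and is determined by, the point
$(x_1-x_3:x_2-x_3)$ of the rational projective line. Hence paths with a single
bend and the same endpoint already generate infinitely many different
crystals.
\end{eg}

\subsection{Rising paths and arches.}

\begin{lem}\label{lem:rising}
If $\pi$ is rising, then for all sufficiently divisible $N$ the path $N\pi$ is
integral and $C(N\pi)\simeq\CB(\Lambda)$ for some $\Lambda\in P_+$. Dually, a
falling path generates a crystal $\CB(-\Lambda)$ after dilation.
\end{lem}

\begin{proof}
After dilating, $\pi=\pi_{\nu_1}*\dots*\pi_{\nu_n}$ with all $\nu_k(h_j)$
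integral. By Theorem~\ref{thm:L}, we need only find a dominant path in
$C(\pi)$, and we use induction on $n$. If $n=1$, then $\nu_1$ has positive
level and is $W$-conjugate to a dominant weight, so the $S_j$ do the job.

For $n>1$ write $\pi=\pi'*\pi_\nu$, where $C(\pi')\simeq\CB(\Lambda)$ and
$\lev\Lambda>0$. If $\lev\nu>0$, then $\pi$ comes from a tensor product of two
highest weight crystals, and each component of such a product has a highest
element. If $\lev\nu<0$, then $C(\pi_\nu)\simeq\CB(-\Lambda')$ with
$\lev\Lambda'<\lev\Lambda$, and Theorem~\ref{thm:KBN}\,(2) applies.

Suppose that $\lev\nu=0$. Up to $\BQ\delta$, the weight $\nu$ is conjugate to
some $\mu\in P^0_+$. Write $\mu=\Lambda^1-\Lambda^2$ with
$\Lambda^1,\Lambda^2\in P_+$. By Theorem~\ref{thm:KBN}\,(3) and
\eqref{eq:proj}, the path $\pi_\nu$ admits the same integral words as some
element $a\otimes b$ of $\CB(\Lambda^1)\otimes\CB(-\Lambda^2)$. So $\pi$
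admits the same integral words as $\pi'\otimes a\otimes b$. Now
$\pi'\otimes a$ lies in a highest weight crystal of level
$\lev\Lambda+\lev\Lambda^1>\lev\Lambda^2$. By Theorem~\ref{thm:KBN}\,(2), some
integral word takes $\pi'\otimes a\otimes b$ to a highest element. The same
word takes $\pi$ to a dominant path.
\end{proof}

\begin{lem}\label{lem:piece}
Let $z$ be an arch or a flat straight line. For all sufficiently divisible
$N$, the path $Nz$ is integral and there is a strict morphism
$C(Nz)\to\BB(\nu)_{\cl}$ for some $\nu\in P^0_+$. If $z$ is an arch, then
moreover $C(Nz)\simeq\CB_0(\nu)$.
\end{lem}

\begin{proof}
For a straight line, the morphism is $\cl$. If $z$ is an arch, cut it at the
first time its level is maximal, so that $z=z'*z''$ with $z'$ rising and $z''$
falling. Words preserve this cut, so $C(Nz)$ is isomorphic to a component of
$C(Nz')\otimes C(Nz'')$. By Lemma~\ref{lem:rising}, this product is
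$\CB(\Lambda)\otimes\CB(-\Lambda')$ up to a shift of weights, with
$\lev\Lambda=\lev\Lambda'$. Now use Theorem~\ref{thm:KBN}\,(2) and
\eqref{eq:proj}.
\end{proof}

\begin{prop}\label{prop:ext}
Let $\pi=z_1*\dots*z_n$ be level-zero dominant of shape $\lambda$, where each
$z_k$ is an arch or a flat straight line, and put $\mu_k=\ba{z_k(1)}$. Then
$\mu_k\in\Fa_+$ and $z_k\approx\pi_{\mu_k}$ for all $k$, and hence
$\pi\approx\pi_\lambda$. The weight $\nu$ attached to $Nz_k$ in
Lemma~\ref{lem:piece} is $N\mu_k$.
\end{prop}

\begin{proof}
Let $N$ be sufficiently divisible, and let $b_k\in\BB(\nu_k)_{\cl}$ be the
image of $Nz_k$ given by Lemma~\ref{lem:piece}. The element $\bigotimes_k b_k$
is extremal, and its weight is $\cl(N\lambda)$ with $N\lambda\in\Fa_+$. By
Theorem~\ref{thm:cl}, it equals $\bigotimes_k\cl\pi_{\nu_k}$. Thus
$\nu_k=N\mu_k$, and $Nz_k$ admits the same integral words as $\pi_{N\mu_k}$.
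Since $N$ is arbitrary, $z_k\approx\pi_{\mu_k}$. Finally,
$\pi\approx\pi_\lambda$ by Lemma~\ref{lem:type}.
\end{proof}

\subsection{The action of a loop.}

Fix $\lambda=\sum_i m_i\vpi_i\in P^0_+$. A \emph{loop} (at $\lambda$) is an
integral word that is defined on $\pi_\lambda$ and preserves its classical
weight.

\begin{prop}\label{prop:loop}
For each loop $M$ there exists $\beta_M\in\Gamma$ with the following property.
Let $z_1,\dots,z_n$ be any paths with $z_k\approx\pi_{\mu_k}$, where
$\mu_k\in\Fa_+$ and $\sum_k\mu_k=\lambda$, and let $M_k$ be the words of
Lemma~\ref{lem:type}\,{\rm(1)}. Then
\begin{equation}\label{eq:shift}
(M_kz_k)(1)=z_k(1)-(\mu_k,\beta_M)\delta ,
\end{equation}
and if $z_k$ is a straight line, so is $M_kz_k$. Every element of $\Gamma$ can
be taken as $\beta_M$ for some loop $M$.
\end{prop}

\begin{proof}
Consider the box
$\Omega=\{\sum_i x_i\vpi_i\mid x_i\in\BQ,\ 0\le x_i\le m_i\}$. For
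$\xi\in\Omega$, the word $M$ is defined on $\pi_\xi*\pi_{\lambda-\xi}$ and
preserves its classical weight. After dilating, Theorem~\ref{thm:cl} shows
that $M$ fixes each of the two factors modulo $\delta$. So the weight of the
first factor changes by $F(\xi)\delta$ for some $F(\xi)\in\BQ$, and $F(0)=0$.

Now take $z_1,\dots,z_n$ as in the statement, and put
$\xi_k=\mu_1+\dots+\mu_k$. By Lemma~\ref{lem:type}, the paths $z_1*\dots*z_k$
and $z_{k+1}*\dots*z_n$ have the types of $\pi_{\xi_k}$ and
$\pi_{\lambda-\xi_k}$. Hence $M$ acts on the first of them by the same word as
on $\pi_{\xi_k}$. It follows that $M_k$ changes the weight of $z_k$ by
\begin{equation}\label{eq:diff}
\bigl(F(\xi_k)-F(\xi_{k-1})\bigr)\delta .
\end{equation}
In particular, $M_k$ preserves the classical weight of $\pi_{\mu_k}$. Dilating
and applying Theorems~\ref{thm:cl}\,(1) and \ref{thm:fiber}, we see that
$M_k\pi_{\mu_k}$ is a straight line. By Lemma~\ref{lem:basic}\,(4), so is
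$M_kz_k$ whenever $z_k$ is straight.

\begin{claim}\label{c:lin}
The function $F$ is linear.
\end{claim}

Let $\xi,\xi'\in\Omega$ with $\xi'-\xi\in\Fa_+$. We have just shown that $M$
turns the middle factor of $\pi_\xi*\pi_{\xi'-\xi}*\pi_{\lambda-\xi'}$ into a
straight line, without changing it modulo $\delta$. Cutting that factor at a
fraction $t$ of its length and using \eqref{eq:diff}, we obtain
\[
F\bigl(\xi+t(\xi'-\xi)\bigr)-F(\xi)=t\bigl(F(\xi')-F(\xi)\bigr).
\]
Thus $F$ is affine on every segment of $\Omega$ whose direction lies in
$\Fa_+$. The coordinate directions show that $F$ is a polynomial in the $x_i$
with $m_i>0$. If its degree were at least $2$, its leading form would vanish
on every direction in $\Fa_+\cap\Fa_\lambda$, which is impossible. As
$F(0)=0$, Claim~\ref{c:lin} follows.

If $m_i>0$, then both factors of $\pi_{\vpi_i}*\pi_{\lambda-\vpi_i}$ are
integral, so $M$ acts on the first by an integral word. By
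Theorem~\ref{thm:fiber} and \eqref{eq:di}, we get $F(\vpi_i)\in d_i\BZ$.
Therefore $F(\xi)=-(\xi,\beta_M)$ for some $\beta_M\in\Gamma$, and
\eqref{eq:diff} becomes \eqref{eq:shift}.

It remains to realize a given $\beta\in\Gamma$. For $w\in W$ and
$\xi\in\Omega$, the weights $w\xi$ and $w(\lambda-\xi)$ never have strictly
opposite signs on a coroot $h_j$. Hence $S_j$ reflects both factors of
$\pi_{w\xi}*\pi_{w(\lambda-\xi)}$, with an integral exponent that does not
depend on $\xi$. An expression of $t_\beta$ as a product of simple reflections
therefore gives a loop with $F(\xi)=-(\xi,\beta)$.
\end{proof}

\begin{prop}\label{prop:fix}
Let $\pi$ be level-zero dominant of shape $\lambda$, and let $M$ be an
integral word defined on $\pi$.

{\rm(1)} If $M$ is a loop, then $M\pi$ is level-zero dominant of shape
$\lambda$, and $L(M\pi)=L(\pi)$.

{\rm(2)} We have $M\pi=\pi$ if and only if $M$ is a loop and
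$\beta_M\in\Gamma_{L(\pi)}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:ext}, $\pi\approx\pi_\lambda$. So $M\pi=\pi$ forces
$M$ to be a loop, and we may assume that it is one. Write $\beta=\beta_M$. By
Theorem~\ref{thm:cl}\,(1), the path $M\pi_\lambda$ agrees with $\pi_\lambda$
modulo $\delta$, so $M\pi$ is extremal.

Cut $\pi$ into arches and flat straight lines, and apply
Propositions~\ref{prop:ext} and \ref{prop:loop}. The classical weight of each
arch is preserved, and each maximal flat piece $v$ is replaced by
\begin{equation}\label{eq:flat}
t\longmapsto v(t)-(\ba{v(t)},\beta)\delta .
\end{equation}
This gives (1).

For (2), note that $M\pi=\pi$ if and only if each maximal flat piece and each
arch is fixed. The increments of $\ba{v}$ lie in $\Fa_+$. So the points of $v$
lying over a given point of $\ba v$ form a bounded segment parallel to
$\delta$, and \eqref{eq:flat} translates this segment. Hence $v$ is fixed if
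and only if $(\ba{v(t)},\beta)=0$ for all $t$.

Let $z$ be an arch with $\mu=\ba{z(1)}=\sum_i n_i\vpi_i$, and let $M'$ be the
word by which $M$ acts on it. We must show that $M'z=z$ if and only if
$\beta\perp\Fa_\mu$. Replacing $z$ by the concatenation of the
$\pi_{n_i\vpi_i}$ changes no types, and hence does not change $M'$. By
Proposition~\ref{prop:loop}, the word $M'$ takes these factors to straight
lines and shifts the $i$-th weight by $-n_i(\vpi_i,\beta)\delta$. So $M'$
fixes all the factors if and only if $\beta\perp\Fa_\mu$.

Now dilate so that $M'$ is integral and, by Lemma~\ref{lem:piece} and
Proposition~\ref{prop:ext}, $C(z)\simeq\CB_0(\mu)$. Under
Theorem~\ref{thm:KBN}\,(1), the path $z$ corresponds to an element $\zeta'$ of
classical weight $\cl\mu$ in the component of $\zeta_\mu$. By
Theorem~\ref{thm:cl}, the factors of $\zeta'$ agree with those of $\zeta_\mu$
modulo $\delta$. By Lemma~\ref{lem:basic}\,(4), $M'$ fixes $\zeta'$ if and
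only if it fixes $\zeta_\mu$. This is the required equivalence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}.}

(1) By Proposition~\ref{prop:ext}, $\pi$ has the type of the integral path
$\pi_\lambda$, so it is integral. In the notation of that proposition, each
$\mu_k$ lies in $L(\pi)\cap\Fa_+$, and $\sum_k\mu_k=\lambda$. Hence
$\lambda\in L(\pi)\subset\Fa_\lambda$. Conversely, let
$\lambda\in L\subset\Fa_\lambda$. If $\lambda=0$, take the trivial path.
Otherwise choose a basis $\lambda,v_2,\dots,v_n$ of $L$, and for small
rational $\epsilon>0$ put
\[
\mu_1=\frac{\lambda}{n}-\epsilon\sum_{k\ge2}v_k,\qquad
\mu_k=\frac{\lambda}{n}+\epsilon v_k\quad(k\ge2).
\]
These weights lie in $\Fa_+$, add up to $\lambda$ and span $L$. So
$\pi_{\mu_1}*\dots*\pi_{\mu_n}$ is as required.

(2) Since $\pi\approx\pi'$, the rule $M\pi\mapsto M\pi'$ is a strict morphism
as soon as it is well defined. This happens exactly when every integral word
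fixing $\pi$ also fixes $\pi'$. By Propositions~\ref{prop:loop} and
\ref{prop:fix}, the condition is
$\Gamma_{L(\pi)}\subset\Gamma_{L(\pi')}$, that is, $L(\pi')\subset L(\pi)$.

(3) If the shapes and spans agree, then (2) gives mutually inverse morphisms.
Conversely, suppose that an isomorphism sends $\pi$ to $M\pi'$. Then
$M\pi_{\lambda'}$ is extremal of classical weight $\cl\lambda$. By
Theorem~\ref{thm:cl}\,(1), $\lambda=\lambda'$, so $M$ is a loop. By (2),
applied in both directions, and Proposition~\ref{prop:fix}\,(1), we have
$L(\pi)=L(M\pi')=L(\pi')$.

(4) Let $b$ be integral and balanced. Cut it into arches and flat straight
lines and dilate. Lemma~\ref{lem:piece} and Theorem~\ref{thm:cl}\,(1) then
show that $C(b)$ has only finitely many classical weights. Choose an element
of $C(b)$ whose weight has maximal norm. The $S_j$ preserve the norm, so this
element is extremal by \eqref{eq:norm}. Applying suitable $S_i$ with
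$i\in I_0$, we move its weight into $P^0_+ +\BQ\delta$. \qed

\section{Classification of all connected components.}\label{sec:all}

\subsection{Statement of the theorem.}

For $\Lambda,\Lambda'\in P_+$, $\lambda\in P^0_+$ and a subspace $L$ with
$\lambda\in L\subset\Fa_\lambda$, put
\[
C(\Lambda,\lambda,L,\Lambda')
=\CB(-\Lambda)\otimes C(\lambda,L)\otimes\CB(\Lambda').
\]

\begin{thm}\label{thm:all}
{\rm(1)} Each crystal $C(\Lambda,\lambda,L,\Lambda')$ is connected, and it is
isomorphic to a connected component of $\BP$.

{\rm(2)} For every integral path $\pi$ there is exactly one quadruple
$(\Lambda,\lambda,L,\Lambda')$ such that
$C(\pi)\simeq C(\Lambda,\lambda,L,\Lambda')$.
\end{thm}

The proof also shows how to find the quadruple. One moves $\pi$ within its
component until, in \eqref{eq:can}, the paths $x^\vee$ and $y$ are dominant
and $b$ is level-zero dominant. Then $\Lambda$ and $\Lambda'$ are the weights
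of $x^\vee$ and $y$ modulo $\delta$, while $\lambda$ and $L$ are the shape and
span of $b$.

\subsection{Raising the last factor.}

A \emph{maximal raising} is a finite succession of operators $e_i^{\max}$.
Maximal raisings commute with dilation, and they keep an integral path in its
component. By Lemma~\ref{lem:basic}\,(2), a maximal raising of $\pi*\pi'$ acts
on $\pi$ as the same maximal raising.

\begin{lem}\label{lem:phi}
Let $\eta=x*b$, where $x$ is falling or trivial and $b$ is balanced. For each
$j\in I$, some maximal raising of $\eta$ has $\vp_j=0$.
\end{lem}

\begin{proof}
Dilate so that $x$ and $b$ are integral, $C(x)\simeq\CB(-\Lambda)$, and $C(b)$
has finitely many classical weights (Lemmas~\ref{lem:rising} and
\ref{lem:piece}). The norms of the weights of $C(x)$ are bounded above
\cite[Proposition 11.4]{Kac}. By \eqref{eq:norm}, after a first maximal
raising we may assume that $\ve_i\vp_i=0$, for all $i$, on every maximal
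raising of $x$.

We keep writing $x$ and $b$ for the current factors. Call $i\in I$
\emph{allowed} if $x(1)(h_i)\le0$. In that case $\vp_i(x)=0$. Hence
$\vp_i(x*b)=\vp_i(b)$, and $e_i^{\max}$ acts as $e_i^{\max}$ on both factors.
We repeat the following two steps indefinitely.
\begin{itemize}
\item[(a)] Apply operators $e_i^{\max}$ with $i\ne j$ allowed, as long as one
of them changes the path. This stops by Remark~\ref{rem:finite}.
\item[(b)] Now $x(1)(h_i)\ge0$ for all $i\ne j$. As $\lev x(1)\le0$, the index
$j$ is allowed. Apply $e_j^{\max}$.
\end{itemize}

Suppose that the lemma fails. Then $\vp_j(b)>0$ at the start of every step
(b). The norm of $b(1)$ takes finitely many values and never decreases. By
\eqref{eq:norm}, from some point on $\ve_j(b)=0$ at the start of every step
(b). After that, $b$ is changed only by operators $e_i$ with $i\ne j$, so it
eventually becomes constant by Remark~\ref{rem:finite}.

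This constant path satisfies $\ve_i(b)=0$ for all $i\in I$. If $x$ is trivial,
this holds because every index is allowed. If $x$ is falling, then
$\lev x(1)<0$, so each step (b) changes $x$. By Remark~\ref{rem:finite}, every
index is then used infinitely often, and the assertion holds again.

Thus $b(1)(h_i)=\vp_i(b)\ge0$ for all $i$. Since $\lev b(1)=0$, all these
numbers vanish. This contradicts $\vp_j(b)>0$.
\end{proof}

\begin{lem}\label{lem:raise}
Let $\eta$ be as in Lemma~\ref{lem:phi}, and let $y$ be rising or trivial.

{\rm(1)} Some maximal raising of $\eta*y$ has a dominant last factor.

{\rm(2)} If $y$ is dominant, then $M(\eta*y)=M\eta*y$ for every word $M$
defined on $\eta$, and
\begin{equation}\label{eq:add}
\ve_j(\eta*y)=\ve_j(\eta),\qquad \vp_j(\eta*y)=\vp_j(\eta)+y(1)(h_j).
\end{equation}

{\rm(3)} If $y$ is dominant and $\eta*y$ is integral, then $\eta$ and $y$ are
integral.
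\end{lem}

\begin{proof}
(1) Dilate so that $\eta$ and $y$ are integral and $C(y)$ is a highest weight
crystal. Suppose that $\ve_j(y)>0$. Apply the maximal raising that
Lemma~\ref{lem:phi} provides for $\eta$ and $j$, followed by $e_j^{\max}$.
Either $y$ is raised before the last operator, or the last operator raises it,
because $\vp_j$ of the first factor is then $0$. An element of a highest
weight crystal can be raised only finitely often, so repeating this makes $y$
dominant.

(2) This is Lemma~\ref{lem:basic}\,(2) with $\ve_j(y)=0$.

(3) By Lemma~\ref{lem:phi} and \eqref{eq:add}, the number $y(1)(h_j)$ is a
value of $\vp_j$ on $C(\eta*y)$, so it is an integer. Hence $y$ is integral by
Theorem~\ref{thm:L}, and $\eta$ is integral by (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}.}

We divide the argument into three claims.

\begin{claim}\label{c:normal}
The component of an integral path contains a path whose canonical
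decomposition $x*b*y$ has the following properties: the three factors are
integral, $x^\vee$ and $y$ are dominant, and $b$ is level-zero dominant.
\end{claim}

By Lemma~\ref{lem:raise}, we may assume that $y$ is dominant. Then $y$ and
$\eta=x*b$ are integral, and we can move $\eta$ freely in $C(\eta)$ without
changing $y$. In $\eta^\vee=b^\vee*x^\vee$, the first factor is balanced and
the second is rising or trivial. The same lemma therefore lets us make
$x^\vee$ dominant. Then $x$ and $b$ are integral, and $b$ can be moved freely
in $C(b)$. Theorem~\ref{thm:zero}\,(4) finishes the proof of
Claim~\ref{c:normal}.

\begin{claim}\label{c:prod}
For $x$, $b$, $y$ as in Claim~\ref{c:normal}, concatenation gives an
isomorphism $C(x)\otimes C(b)\otimes C(y)\to C(x*b*y)$.
\end{claim}

Concatenation commutes with the root operators. It is injective on the tensor
product, because the three factors are recovered as the canonical
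decomposition. It remains to see that the tensor product is connected. Apply
the procedure of Claim~\ref{c:normal} to any of its elements. The outer
factors become $x$ and $y$, since a highest weight crystal has a unique
highest element. The middle factor can then be moved to $b$. This establishes
Claim~\ref{c:prod}.

By Theorems~\ref{thm:L} and \ref{thm:zero}, these two claims give the
existence statement in (2). They also give (1): take $x=\pi_{-\Lambda}$,
$y=\pi_{\Lambda'}$, and $b$ as in Theorem~\ref{thm:zero}\,(1).

Uniqueness follows from the last claim. Its proof singles out a subgraph that
is stable under raising, in the spirit of the ``core'' of Kang and Kashiwara
\cite{KK}.

\begin{claim}\label{c:uniq}
The colored graph of $C=C(\Lambda,\lambda,L,\Lambda')$ determines the
quadruple.
\end{claim}

Write $C=C(\eta)\otimes C(y)$, where $\eta=x*b$ and $y$ is dominant. For
$p\in C$, let $\psi_j(p)$ be the minimum of $\vp_j$ over all elements obtained
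from $p$ by raising operators, including $p$ itself. This function depends
only on the graph.

If the last factor of $p$ is $y$, then $\psi_j(p)=\Lambda'(h_j)$ by
\eqref{eq:add} and Lemma~\ref{lem:phi}. By Lemma~\ref{lem:raise}\,(1), every
$p$ can be raised to such an element. Hence
\[
\Lambda'(h_j)=\max_{p\in C}\psi_j(p),
\]
and the graph determines $\Lambda'$.

Suppose that the last factor of $p$ is not $y$. In a sequence of raising
operators that turns it into $y$, consider the last one that acts on this
factor, say $e_j$. It is applied to an element $\eta'\otimes f_jy$ with
$\vp_j(\eta')<\ve_j(f_jy)=1$. For this element
$\vp_j=\vp_j(f_jy)=\Lambda'(h_j)-1$, so $\psi_j(p)<\Lambda'(h_j)$. Therefore
\[
C(\eta)\otimes y=\{p\in C\mid\psi_j(p)=\Lambda'(h_j)\ \text{for all }j\in I\}.
\]
By Lemma~\ref{lem:raise}\,(2), the induced subgraph on this set is the graph
of $C(\eta)$. So $C$ determines $C(\eta)$.

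Reversing all arrows turns $C(\eta)$ into $C(b^\vee*x^\vee)$. The same
argument applied to this graph recovers $\Lambda$ and the graph of $C(b)$.
Finally, $C(b)$ determines $\lambda$ and $L$ by Theorem~\ref{thm:zero}\,(3).
This settles Claim~\ref{c:uniq}, and with it the theorem. \qed

\appendix
\section{Appendix.}

\subsection{Comparison with crystal bases of modules.}

\begin{cor}\label{cor:ext}
Let $\pi$ be level-zero dominant of shape $\lambda\in P^0_+$. Then
$C(\pi)\simeq\CB_0(\lambda)$ if and only if $L(\pi)=\Fa_\lambda$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:loop}, the integral words fixing $\zeta_\lambda$ are
the loops $M$ with $\beta_M\perp\Fa_\lambda$. By Proposition~\ref{prop:fix}
and Theorem~\ref{thm:KBN}\,(1), this gives
$\CB_0(\lambda)\simeq C(\lambda,\Fa_\lambda)$. Now apply
Theorem~\ref{thm:zero}\,(3).
\end{proof}

Thus the paths of maximal span are exactly the level-zero dominant paths that
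model the extremal weight crystal. The straight line is one of them only when
$\dim\Fa_\lambda\le1$, in agreement with \cite[Appendix]{NS4}.

\begin{cor}\label{cor:mod}
Up to a shift of weights, every connected component of $\BP$ is isomorphic to
a connected component of the crystal base of an integrable $U_q(\Fg)$-module.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:all} and the tensor product rule, it is enough to treat
$C(\lambda,L)$. Write $\lambda=\vpi_{i_1}+\dots+\vpi_{i_n}$ and put
$V=\bigotimes_k V(\vpi_{i_k})$. By \cite[\S5]{K3}, the $k$-th factor has a
$U_q'(\Fg)$-linear automorphism $z_k$ of weight $d_{i_k}\delta$ that permutes
its global basis. The crystal base of this factor is $C(\pi_{\vpi_{i_k}})$
\cite{NS2}. On it, $z_k$ acts by adding $\pi_{d_{i_k}\delta}$.

For $\beta\in\Gamma$ put
$z^\beta=\prod_k z_k^{-(\vpi_{i_k},\beta)/d_{i_k}}$. If $\beta\in\Gamma_L$,
then $z^\beta$ has weight $-(\lambda,\beta)\delta=0$, so it is
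$U_q(\Fg)$-linear. The group of these automorphisms freely permutes the tensor
product of the global bases. Hence
\[
V\Big/\sum_{\beta\in\Gamma_L}(z^\beta-1)V
\]
is an integrable module whose crystal base is the set of orbits.

By Proposition~\ref{prop:loop}, a loop $M$ acts on
$\bigotimes_k\pi_{\vpi_{i_k}}$ as $z^{\beta_M}$. Since $L\subset\Fa_\lambda$,
it preserves the orbit of this element if and only if $\beta_M\in\Gamma_L$. By
Proposition~\ref{prop:fix}, the component of that orbit is $C(\lambda,L)$.
\end{proof}

\subsection{Tensor products at level zero.}

\begin{cor}
Every connected component of $C(\lambda,L)\otimes C(\lambda',L')$ is
isomorphic to $C(\lambda+\lambda',L+L')$, up to a shift of weights. The
components are in bijection with $\Gamma/(\Gamma_L+\Gamma_{L'})$.
\end{cor}

\begin{proof}
Realize the two crystals by flat level-zero dominant paths $\pi$ and $\pi'$.
The arch $o=\pi_{\Lambda_0}*\pi_{-\Lambda_0}$ has $\ve_j=\vp_j=0$ for all $j$.
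So $p\otimes p'\mapsto p*o*p'$ is a strict morphism, and it is injective
because the arch marks the cut.

By Theorem~\ref{thm:zero}\,(4), each component of the image contains a
level-zero dominant path $p*o*p'$. By Proposition~\ref{prop:ext} and
Lemma~\ref{lem:type}, both $p$ and $p'$ are level-zero dominant. By
Theorem~\ref{thm:zero}\,(3), their shapes are $\lambda,\lambda'$ and their
spans are $L,L'$. Hence $p*o*p'$ has shape $\lambda+\lambda'$ and span $L+L'$,
which gives the first assertion.

By \eqref{eq:flat}, the possible $p$ are parametrized by $\Gamma/\Gamma_L$ and
the possible $p'$ by $\Gamma/\Gamma_{L'}$. By Proposition~\ref{prop:loop},
loops at $\lambda+\lambda'$ act on these pairs through the diagonal action of
$\Gamma$. The orbits of this action are the components, and they form the set
$\Gamma/(\Gamma_L+\Gamma_{L'})$.
\end{proof}

\end{document}
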